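\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{voorb}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newenvironment{exam}{\begin{voorb}\rm}{\end{voorb}}
\newenvironment{remarkn}{\begin{rem}\rm}{\end{rem}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\hspace{7pt}}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\gotc}{\mathfrak{c}}
\newcommand{\goth}{\mathfrak{h}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large\bf On the variation of dominated series of forms}\\[4mm]
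Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove a convergence theorem for series of sesquilinear forms whose terms
need not be sectorial or accretive, together with a sharp quantitative estimate.
For a series of sectorial forms with semi-angle $\theta$ the resolvents of the
partial sums have finite $p$-variation with $p=2\pi/(\pi-2\theta)$, and the
semigroups have finite $2p$-variation. Both exponents are optimal.
The main tool is a sharp inequality for chains of projections in a Hilbert space.
\end{abstract}

\section{Introduction}\label{S1}

Batty and ter Elst extended the monotone convergence theorem of Kato and Simon
(\cite{Kat} Theorem~VIII.3.13a, \cite{Sim} Theorem~3.1) to forms which are neither
symmetric nor closable. To state their result, fix $\theta\in[0,\frac\pi2)$ and put
$\Sigma_\theta=\{re^{i\alpha}: r\ge0,\ |\alpha|\le\theta\}$.
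We call a form $\gota$ in a complex Hilbert space $H$ {\bf $\theta$-sectorial} if
$\gota(u)=\gota(u,u)\in\Sigma_\theta$ for all $u\in D(\gota)$.
Such a form has an associated $m$-sectorial graph, which is an operator if
$D(\gota)$ is dense; see Section~\ref{S3}.
Given forms $\gotb_1,\gotb_2,\ldots$ in $H$, we always write
\[
\gota_n=\sum_{k=1}^n\gotb_k,\qquad D(\gota_n)=\bigcap_{k=1}^nD(\gotb_k),\qquad
D(\gota_\infty)=\Big\{u\in\bigcap_{n=1}^\infty D(\gotb_n):\sup_n\RRe\gota_n(u)<\infty\Big\},
\]
and $A_n$ denotes the graph associated with $\gota_n$.

\begin{thm}\label{t101}
Suppose that every $\gotb_n$ is $\theta$-sectorial. Then $(A_n)$ converges in the
strong resolvent sense to an $m$-sectorial graph $A_\infty$, which is an operator
if $D(\gota_\infty)$ is dense. If all $\gota_n$ are closed, then
$\gota_\infty=\sum_{n=1}^\infty\gotb_n$ is closed and $A_\infty$ is associated with it.
\end{thm}
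(See \cite{BE} Theorems~1.2, 2.2 and 3.2.)

A case with monotone imaginary parts is due to Ouhabaz \cite{Ouh}.
Vogt and Voigt \cite{VV} later deduced Theorem~\ref{t101} from the symmetric case
by Ouhabaz' method, which combines a holomorphic family of forms with Vitali's theorem.
These results require all terms to lie in one sector, and they give no estimate.

We improve both the hypothesis and the conclusion of Theorem~\ref{t101}.
Call the series $\sum\gotb_n$ {\bf $\theta$-dominated} if there are positive
symmetric forms $\gotc_n$ with $D(\gotc_n)=D(\gotb_n)$ such that for all $n\in\Ni$
\begin{align}
|\gotb_n(u,v)|^2&\le\gotc_n(u)\,\gotc_n(v) &&(u,v\in D(\gotb_n)),\label{edom1}\\
(\cos\theta)\sum_{k=1}^n\gotc_k(u)&\le\RRe\gota_n(u) &&(u\in D(\gota_n)).\label{edom2}
\end{align}
Then the partial sums are $\theta$-sectorial, but the terms need not be bounded below.
Every series of $\theta$-sectorial forms is $\theta$-dominated, with the same
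$\theta$ (Lemma~\ref{l301}).

There can be no uniform rate of convergence, since one may insert zero terms into
the series. What can be bounded is the {\bf $q$-variation}
\[
\Var_q(x_n)=\sup_{N\in\Ni}\ \sup_{n_0<\ldots<n_N}
\Big(\sum_{k=1}^N\|x_{n_k}-x_{n_{k-1}}\|^q\Big)^{1/q}.
\]
A sequence with $\Var_q(x_n)\le C$ is a Cauchy sequence, and it makes at most
$(C/\varepsilon)^q$ successive jumps of size at least $\varepsilon$.
For $\lambda\in\Ci\setminus(-\Sigma_\theta)$ set
\[
p(\theta)=\frac{2\pi}{\pi-2\theta},\qquad
\theta_\lambda=\tfrac12\big(\theta+\max(\theta,|\arg\lambda|)\big)\in[\theta,\tfrac\pi2).
\]
Thus $1/p(\theta)=\frac12-\frac\theta\pi$, and $\theta_\lambda=\theta$ if $\lambda>0$.
Our main result reads as follows.

\begin{thm}\label{t102}
Let $\sum\gotb_n$ be a $\theta$-dominated series of forms in $H$, let $p=p(\theta)$
and let $f\in H$.
\begin{enumerate}
\item One has
\[
\Var_p\big((I+A_n)^{-1}f\big)\le\frac{400}{\cos\theta}\,\|f\|.
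\]
More generally, if $\lambda\in\Ci\setminus(-\Sigma_\theta)$ then
\[
\Var_{p(\theta_\lambda)}\big((\lambda I+A_n)^{-1}f\big)\le\frac{400}{|\lambda|\cos\theta_\lambda}\,\|f\|.
\]
\item The series $\sum\gotb_n(u,v)$ converges absolutely for all $u,v\in D(\gota_\infty)$,
and all conclusions of Theorem~{\rm\ref{t101}} hold.
\item There is a $C>0$, depending only on $\theta$, such that
\[
\Var_{2p}\big(e^{-tA_n}f\big)\le C\,\|f\|
\]
for all $t>0$. Moreover, if $n_0<\ldots<n_N$ and $2\le m\le N$, then the $m$-th largest of the numbers
$\|e^{-tA_{n_k}}f-e^{-tA_{n_{k-1}}}f\|$ is at most $C\,m^{-1/(2p)}(\log m)^{-1/2}\,\|f\|$.
\end{enumerate}
\end{thm}

The majorants in (\ref{edom1}) and (\ref{edom2}) have to be forms.
If one assumes only that $\sum_{k\le n}|\gotb_k(u)|\le C\RRe\gota_n(u)$, then
convergence can fail, even for bounded accretive terms (Example~\ref{x304}).

All exponents in Theorem~\ref{t102} are optimal, including that of the logarithm,
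and this is so already under the hypothesis of Theorem~\ref{t101}.

\begin{thm}\label{t103}
Let $\theta\in[0,\frac\pi2)$, $p=p(\theta)$ and $\lambda\in\Ci\setminus(-\Sigma_\theta)$.
There is a $c>0$ such that the following hold for all large $N$, in the space $H=L_2(-\pi,\pi)$.
\begin{enumerate}
\item There are bounded $\theta$-sectorial forms $\gotb_1,\ldots,\gotb_{N+1}$ on $H$ and a
unit vector $f$ such that
\[
\|(\lambda I+A_n)^{-1}f-(\lambda I+A_{n+1})^{-1}f\|\ge c\,N^{-1/p(\theta_\lambda)}\qquad(1\le n\le N).
\]
\item There are bounded $\theta$-sectorial forms $\gotb_1,\ldots,\gotb_{N+1}$ on $H$ and a
unit vector $f$ such that
\[
\|e^{-A_n}f-e^{-A_{n+1}}f\|\ge c\,N^{-1/(2p)}(\log N)^{-1/2}\qquad(1\le n\le N).
\]
\end{enumerate}
\end{thm}

In particular, for increasing sequences of positive symmetric forms the optimal
exponent for the semigroups is $4$, and not $2$.

We derive Theorem~\ref{t102} from the next inequality.

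\begin{thm}\label{t104}
Let $K$ be a Hilbert space, $\theta\in[0,\frac\pi2)$ and $p=p(\theta)$.
Let $Q_0,\ldots,Q_N\in\cl(K)$ satisfy $Q_kQ_l=Q_{\max(k,l)}$ and
$\|Q_k\|\le1/\cos\theta$ for all $k,l$. Then for all $x\in K$
\[
\Big(\sum_{k=1}^N\|Q_{k-1}x-Q_kx\|^p\Big)^{1/p}\le\frac{400}{\cos\theta}\,\|x\|.
\]
\end{thm}

Here $p$ cannot be decreased, and the constant is optimal up to the factor $400$
(Remark~\ref{r502}). We do not know the best value of that factor.
An inequality of this type with some finite exponent goes back to
Gurarii and Gurarii \cite{GG} and James \cite{Jam}.
For Galerkin methods Feischl \cite{Fei} bounded $\sum_{k=1}^N\|Q_{k-1}x-Q_kx\|^2$ by
$CN^\sigma\|x\|^2$ with some $\sigma<1$; see \cite{FN} for a nonlinear version.
The best explicit value known to us is Gantumur's $\sigma=\log_2(1+\sin\theta)$ \cite{Gan}.
Theorem~\ref{t104} and H\"older's inequality give $\sigma=2\theta/\pi$.
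This is smaller for every $\theta\in(0,\frac\pi2)$, and it is optimal.

Several ideas are taken from earlier work. Deforming a sectorial form holomorphically
into symmetric ones is the method of \cite{Ouh} and \cite{VV}; we use harmonic measure
where these papers use Vitali's theorem. Lemma~\ref{l201} is a form of Arveson's distance
formula \cite{Arv}, used in the manner of Helson and Szeg\H{o} \cite{HS}.
A direct sum of completions of form domains occurs in \cite{BE}.
The examples rest on the classical Wiener--Hopf factorization, and are
related to the power-weight examples in \cite{GW} and \cite{Gan}.

Section~\ref{S2} contains the proof of Theorem~\ref{t104}.
Statements (a) and (b) of Theorem~\ref{t102} are proved in Section~\ref{S3},
without using Theorem~\ref{t101}, and Statement (c) in Section~\ref{S4}.
Section~\ref{S5} is devoted to Theorem~\ref{t103}.

\section{Chains of projections}\label{S2}

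In this section we prove Theorem~\ref{t104}. By complexification we may take $K$ to be complex.
If $\theta=0$ then the projections are orthogonal and the theorem is Bessel's inequality.
So let $\theta>0$ and write $\kappa=1/\cos\theta$.
Let $M_k$ be the range and $Z_k$ the kernel of $Q_k$, and let $P_k$ be the orthogonal
projection onto $M_k$. The spaces $M_k$ decrease and the spaces $Z_k$ increase.

We use Parrott's theorem \cite{Par}: if three entries of a $2\times2$ operator matrix
between Hilbert spaces are given, and both the complete row and the complete column have norm at most $r$,
then the fourth entry can be chosen such that the matrix has norm at most $r$.

\begin{lemma}\label{l201}
There exists a $T\in\cl(K)$ such that $T(Z_k)\perp M_k$ for all $k$ and
\begin{equation}\label{eT}
(\cos\theta)\big(\|x\|^2+\|Tx\|^2\big)\le2\RRe(Tx,x)\qquad(x\in K).
\end{equation}
\end{lemma}
\begin{pf}
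If $u\in M_k$ and $v\in Z_k$ are unit vectors, then
\[
1=\|Q_k(u-(u,v)v)\|^2\le\kappa^2\big(1-|(u,v)|^2\big).
\]
Hence $\|P_k|_{Z_k}\|\le\sin\theta$.
We construct operators $X_k\colon Z_k\to K$, each extending the previous one, with
$\|X_k\|\le\sin\theta$ and $P_kX_k=P_k|_{Z_k}$. Take $X_0=P_0|_{Z_0}$.
Suppose $X_{k-1}$ is given. Since $P_k=P_kP_{k-1}$, one has $P_kX_{k-1}=P_k|_{Z_{k-1}}$.
So for the decompositions $Z_k=Z_{k-1}\oplus(Z_k\ominus Z_{k-1})$ and $K=M_k\oplus M_k^\perp$
the column $X_{k-1}$ and the row $P_k|_{Z_k}$ have the same common entry.
Parrott's theorem gives $X_k$.

Extend $X_N$ by zero on $Z_N^\perp$ to an operator $X\in\cl(K)$ and set $T=\kappa(I-X)$.
Then $P_kT$ vanishes on $Z_k$. Expanding
$\|x-(\cos\theta)Tx\|^2\le(\sin\theta)^2\|x\|^2$ gives (\ref{eT}).
\end{pf}

Let $S\in\cl(K)$ be coercive, that is, $\RRe S\ge\varepsilon I$ for some $\varepsilon>0$,
and let $M$ be a closed subspace. By the Lax--Milgram theorem, for each $x\in K$ there is a unique
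$u\in M$ with $S(x-u)\perp M$. The map $x\mapsto u$ is the {\bf Galerkin projection} of $S$ onto $M$.
Its norm is at most $\|S\|/\varepsilon$.
The next lemma expresses it by means of an accretive operator.

\begin{lemma}\label{l202}
Let $P$ be the orthogonal projection onto $M$ and put $Y=(I-S)(I+S)^{-1}$.
Then $\|Y\|<1$. Set $W=(2P-I)Y$ and $G=(I+W)(I-W)^{-1}$.
Then $\RRe(Gx,x)>0$ for all $x\ne0$, and the Galerkin projection of $S$ onto $M$ is $P-PG(I-P)$.
\end{lemma}
\begin{pf}
The identity $\|(I+S)x\|^2-\|(I-S)x\|^2=4\RRe(Sx,x)$ gives $\|W\|=\|Y\|<1$.
If $x=(I-W)\xi\neq0$ then $\RRe(Gx,x)=\|\xi\|^2-\|W\xi\|^2>0$.

Let $x\in K$ and $\eta=(I-W)^{-1}(I-P)x$. Applying $P$ and $I-P$ to $(I-W)\eta=(I-P)x$ yields
\[
P(I-Y)\eta=0,\qquad(I-P)(I+Y)\eta=(I-P)x.
\]
Put $u=x-(I+Y)\eta$. Then $u\in M$ and $S(x-u)=(I-Y)\eta\perp M$.
Finally, $G=2(I-W)^{-1}-I$, so $u=Pu=Px-2P\eta=Px-PG(I-P)x$.
\end{pf}

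\begin{pf}[Proof of Theorem~\ref{t104}]
Let $T$ be as in Lemma~\ref{l201}. It follows from (\ref{eT}) that
$\RRe T\ge\frac1{2\kappa}I$, that $\|T\|\le2\kappa$ and that
$\RRe(Tx,x)\ge(\cos\theta)|(Tx,x)|$ for all $x$. Therefore the operators
\[
E=\frac12\Big(\frac{\RRe T}{\cos\theta}+\frac{\IIm T}{\sin\theta}\Big),\qquad
F=\frac12\Big(\frac{\RRe T}{\cos\theta}-\frac{\IIm T}{\sin\theta}\Big)
\]
are positive, and $\frac12I\le E+F\le2\kappa^2I$.
On the strip $\Omega=\{\zeta\in\Ci:|\IIm\zeta|<\frac\pi2\}$ define
\[
T(\zeta)=e^{\zeta}E+e^{-\zeta}F.
\]
Then $T(i\theta)=T$. For $\zeta=t+i\tau\in\Omega$ one has
\begin{equation}\label{eTz}
\RRe T(\zeta)=(\cos\tau)\,T(t),\qquad
\tfrac12e^{-|t|}I\le T(t)\le2\kappa^2e^{|t|}I,\qquad
\|T(\zeta)\|\le4\kappa^2e^{|t|}.
\end{equation}
Let $Q_k(\zeta)$ be the Galerkin projection of $T(\zeta)$ onto $M_k$.
Then $\|Q_k(\zeta)\|\le8\kappa^2e^{2|t|}/\cos\tau$, and $Q_k(i\theta)=Q_k$ because $T(Z_k)\perp M_k$.
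By Lemma~\ref{l202},
\[
Q_k(\zeta)=P_k-P_kG_k(\zeta)(I-P_k),
\]
where $G_k$ is holomorphic on $\Omega$ and takes accretive values.
Inequality (\ref{eT}) gives
$\|(I-T)(I+T)^{-1}\|^2\le\frac{1-\cos\theta}{1+\cos\theta}=\tan^2\frac\theta2$. Hence
\begin{equation}\label{eG}
\|G_k(i\theta)\|\le\frac{1+\tan\frac\theta2}{1-\tan\frac\theta2}=\frac{1+\sin\theta}{\cos\theta}\le2\kappa.
\end{equation}

Let $\|x\|=1$. For $1\le k\le N$ choose a unit vector $y_k$ such that the holomorphic function
\[
g_k(\zeta)=\big((Q_{k-1}(\zeta)-Q_k(\zeta))x,y_k\big)
\]
satisfies $g_k(i\theta)=\|Q_{k-1}x-Q_kx\|$. We need two estimates for these functions.

First let $t\in\Ri$. The $Q_k(t)$ are the orthogonal projections onto the decreasing
spaces $M_k$ for the inner product $(T(t)\,\cdot\,,\cdot)$. So Bessel's inequality and (\ref{eTz}) give
\begin{equation}\label{ereal}
\sum_{k=1}^N|g_k(t)|^2\le4\kappa^2e^{2|t|}.
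\end{equation}

Secondly, for each $k$ there is a positive harmonic function $U_k$ on $\Omega$ with
\begin{equation}\label{emaj}
|g_k|^{1/2}\le U_k\qquad\text{and}\qquad U_k(i\theta)\le9\sqrt\kappa.
\end{equation}
Indeed, let $l\in\{k-1,k\}$ and $\xi_m=(I-P_l)x+i^mP_ly_k$. Then $\|\xi_m\|^2\le2$ and by polarization
\[
(Q_l(\zeta)x,y_k)=(P_lx,y_k)-\tfrac14\sum_{m=0}^3i^m(G_l(\zeta)\xi_m,\xi_m).
\]
Subtracting the two identities and using (\ref{eG}), we obtain
$g_k=c+\sum_{m=0}^3i^mh_m$, where $c$ is a constant with $|c|\le1$, each $h_m$ is holomorphic and either is
zero or has strictly positive real part, and $|h_m(i\theta)|\le2\kappa$.
As in the usual proof of Kolmogorov's inequality, the principal square root satisfies
$|h_m|^{1/2}\le\sqrt2\RRe h_m^{1/2}$. So $U_k=1+\sqrt2\sum_m\RRe h_m^{1/2}$ satisfies (\ref{emaj}).

Now let $b\in(\theta,\frac\pi2)$ and $s=\theta/b$. Let $\omega$ be the harmonic measure of the strip
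$\{0<\IIm\zeta<b\}$ at $i\theta$. Its restrictions $\omega_0$ and $\omega_1$ to $\Ri$ and $\Ri+ib$
have masses $1-s$ and $s$. Recall that $h(i\theta)\le\int h\,d\omega$ whenever $h$ is subharmonic near the
closed strip and bounded above there by a polynomial in $|\zeta|$.
The choices $h=\pm\RRe\zeta^2$ give $\int(\RRe\zeta)^2\,d\omega=sb^2-\theta^2\le b^2/4$,
so $\int|t|\,d\omega_0(t)\le\frac\pi4$. The choice $h=-U_k$ gives $\int U_k\,d\omega_1\le9\sqrt\kappa$.
Put
\[
\sigma_k=\frac1{1-s}\int|g_k(t)|^2e^{-2|t|}\,d\omega_0(t).
\]
If $g_k(i\theta)\ne0$, then the choice $h=\log|g_k|$ and Jensen's inequality, applied on each of the two lines, give
\[
\log g_k(i\theta)\le\int\log|g_k|\,d\omega_0+2\int\log U_k\,d\omega_1
\le\frac{1-s}2\log\sigma_k+\frac\pi4+2s\log\frac{9\sqrt\kappa}s .
\]
Since $e^{\pi/4}s^{-2s}\le e^{\pi/4+2/e}<4.6$, it follows that
$g_k(i\theta)\le4.6\,(81\kappa)^s\,\sigma_k^{(1-s)/2}$ for all $k$.
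By (\ref{ereal}) one has $\sum_k\sigma_k\le4\kappa^2$. Hence, with $q=2/(1-s)$,
\[
\Big(\sum_{k=1}^Ng_k(i\theta)^q\Big)^{1/q}\le4.6\,(81\kappa)^s(2\kappa)^{1-s}\le400\kappa.
\]
Finally let $b\uparrow\frac\pi2$. Then $q\to p(\theta)$ and the theorem follows.
\end{pf}

\section{Dominated series}\label{S3}

We first recall how graphs are associated with forms.
Let $V$ be a Hilbert space, $j\in\cl(V,H)$ and $\tilde\gota$ a continuous form on $V$.
Suppose that there is a $\mu>0$ such that $\tilde\gota(x)\in\Sigma_\theta$ and
$\RRe\tilde\gota(x)+\|jx\|^2\ge\mu\|x\|_V^2$ for all $x\in V$.
The {\bf graph associated with $(\tilde\gota,j)$} is
\[
A=\{(jx,f):x\in V,\ f\in H,\ \tilde\gota(x,y)=(f,jy)\text{ for all }y\in V\}.
\]
It is $m$-sectorial. If $\lambda\notin-\Sigma_\theta$, then $(\lambda I+A)^{-1}f=jx$,
where $x\in V$ is the unique solution of
\begin{equation}\label{eres}
\lambda\,(jx,jy)+\tilde\gota(x,y)=(f,jy)\qquad(y\in V).
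\end{equation}
For a $\theta$-sectorial form $\gota$ in $H$ one takes for $V$ the completion of $D(\gota)$ in any Hilbert norm
equivalent to $(\RRe\gota(u)+\|u\|^2)^{1/2}$, and for $\tilde\gota$ and $j$ the continuous extensions
of $\gota$ and of the inclusion. This defines the {\bf graph associated with $\gota$}.
See \cite{AE} Theorem~2.1 and Proposition~3.3, and \cite{BE} Lemma~3.1.

The following lemma shows that Theorem~\ref{t102} contains Theorem~\ref{t101}.

\begin{lemma}\label{l301}
Every series of $\theta$-sectorial forms is $\theta$-dominated.
\end{lemma}
\begin{pf}
Let $\gotb$ be $\theta$-sectorial. Let $q$ be the natural map from $D(\gotb)$ into its
Hausdorff completion for the seminorm $(\RRe\gotb(u))^{1/2}$. There is a self-adjoint $B$ with $\|B\|\le\tan\theta$
and $\gotb(u,v)=((I+iB)qu,qv)$. Put $S=(I+B^2)^{1/2}$ and $\gotc(u,v)=(Squ,qv)$.
Since $S^{-1/2}(I+iB)S^{-1/2}$ is unitary, $|\gotb(u,v)|^2\le\gotc(u)\gotc(v)$.
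Since $\|S\|\le1/\cos\theta$, also $(\cos\theta)\,\gotc(u)\le\RRe\gotb(u)$. Apply this to each term.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t102}(a) and (b)]
We realize all the resolvents by means of one unitary operator and a decreasing sequence of subspaces.

Let $L_k$ be the Hausdorff completion of $D(\gotb_k)$ for the seminorm $\gotc_k(u)^{1/2}$, with natural map $q_k$.
By (\ref{edom1}) there is a contraction $B_k$ on $L_k$ with $\gotb_k(u,v)=(B_kq_ku,q_kv)$. Its Halmos dilation
\[
W_k=\begin{pmatrix}B_k&(I-B_kB_k^*)^{1/2}\\(I-B_k^*B_k)^{1/2}&-B_k^*\end{pmatrix}
\]
is unitary on $K_k=L_k\oplus L_k$. We identify $L_k$ with the first summand, so that
$\gotb_k(u,v)=(W_kq_ku,q_kv)$. Let $K=H\oplus K_1\oplus K_2\oplus\ldots$. For $x=(x^{(0)},x^{(1)},\ldots)$ and
$y=(y^{(0)},y^{(1)},\ldots)$ in $K$ define
\[
jx=x^{(0)},\qquad\Pi_nx=(x^{(0)},\ldots,x^{(n)},0,\ldots),\qquad
\hat\gota(x,y)=\sum_{k=1}^\infty(W_kx^{(k)},y^{(k)}).
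\]
For $u\in D(\gota_n)$ put $\iota_nu=(u,q_1u,\ldots,q_nu,0,\ldots)$, and let $V_n$ be the closure
of the range of $\iota_n$. Then $\hat\gota(\iota_nu,\iota_nv)=\gota_n(u,v)$ and
$\|\iota_nu\|^2=\|u\|^2+\sum_{k\le n}\gotc_k(u)$. By (\ref{edom1}) and (\ref{edom2}),
\begin{equation}\label{ecap}
|\hat\gota(y)|\le\|y\|^2-\|jy\|^2\qquad\text{and}\qquad
\RRe\hat\gota(y)\ge(\cos\theta)\big(\|y\|^2-\|jy\|^2\big)
\end{equation}
for all $y\in V_n$. So $V_n$ is a completion of $D(\gota_n)$ as above, and $A_n$ is associated with the
restriction of $(\hat\gota,j)$ to $V_n$. Define
\[
M_n=\{x\in K:\Pi_nx\in V_n\}=V_n\oplus\ker\Pi_n.
\]
Since $\Pi_nV_{n+1}\subset V_n$, one has $M_{n+1}\subset M_n$. Let $P_n$ be the orthogonal projection onto $M_n$.

(a) Dividing all $\gotb_k$ and $\gotc_k$ by $|\lambda|$, we may assume that $|\lambda|=1$.
Then $W=\lambda I\oplus W_1\oplus W_2\oplus\ldots$ is unitary on $K$, and
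$(Wx,y)=\lambda(jx,jy)+\hat\gota(x,y)$. Consider the arc
\[
\{e^{i\alpha}:\min(-\theta,\arg\lambda)\le\alpha\le\max(\theta,\arg\lambda)\}.
\]
It has length $2\theta_\lambda<\pi$. Its convex hull contains $\lambda$ and the set
$\{z:|z|\le1,\ \RRe z\ge\cos\theta\}$. By (\ref{ecap}) this convex hull contains $(Wy,y)$ for every unit vector $y\in V_n$.
So if $e^{i\beta}$ is the midpoint of the arc, then
\[
\RRe\big(e^{-i\beta}(Wy,y)\big)\ge(\cos\theta_\lambda)\|y\|^2\qquad(y\in V_n).
\]
Because $W$ commutes with $\Pi_n$, the compression $S_n=P_nW|_{M_n}$ is the direct sum of the compression of $W$
to $V_n$ and a unitary operator on $\ker\Pi_n$. Hence $S_n$ is invertible and
$\|S_n^{-1}\|\le1/\cos\theta_\lambda$.

The operator $Q_n=S_n^{-1}P_nW$ is a projection with range $M_n$ and kernel $W^{-1}(M_n^\perp)$.
The ranges decrease and the kernels increase, so $Q_mQ_n=Q_{\max(m,n)}$.
Moreover, $\|Q_n\|\le1/\cos\theta_\lambda$.
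Let $x=W^{-1}(f,0,0,\ldots)$ and $x_n=Q_nx$. Since $P_n(f,0,0,\ldots)\in V_n$, one has $x_n\in V_n$. Furthermore,
\begin{equation}\label{exn}
\lambda\,(jx_n,jy)+\hat\gota(x_n,y)=(f,jy)\qquad(y\in M_n).
\end{equation}
Thus $jx_n=(\lambda I+A_n)^{-1}f$ by (\ref{eres}).
Theorem~\ref{t104}, applied to $Q_{n_0},\ldots,Q_{n_N}$ for arbitrary $n_0<\ldots<n_N$, gives
\begin{equation}\label{evarK}
\Var_{p(\theta_\lambda)}(x_n)\le\frac{400}{\cos\theta_\lambda}\,\|f\|.
\end{equation}
Since $j$ is a contraction, Statement (a) follows.

(b) Let $M_\infty=\bigcap_nM_n$. If $y\in M_\infty$, then $\Pi_ny\in V_n$ and $\Pi_ny\to y$, so (\ref{ecap}) holds for $y$.
Hence an $m$-sectorial graph $A_\infty$ is associated with the restriction of $(\hat\gota,j)$ to $M_\infty$.
Take $\lambda=1$. By (\ref{evarK}) the sequence $(x_n)$ converges in $K$. Its limit $x_\infty$ belongs to $M_\infty$
and satisfies (\ref{exn}) for all $y\in M_\infty$. Therefore
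\[
\lim_{n\to\infty}(I+A_n)^{-1}f=jx_\infty=(I+A_\infty)^{-1}f.
\]
By the resolvent identity the same holds for all $\lambda\notin-\Sigma_\theta$.

By (\ref{edom1}) and (\ref{edom2}), an element $u\in\bigcap_nD(\gotb_n)$ lies in $D(\gota_\infty)$ if and only if
$\sum\gotc_n(u)<\infty$. In that case $\iota u=(u,q_1u,q_2u,\ldots)\in M_\infty$.
For $u,v\in D(\gota_\infty)$ the series $\sum\gotb_n(u,v)$ converges absolutely to $\hat\gota(\iota u,\iota v)$.

Suppose that $D(\gota_\infty)$ is dense and $(0,f)\in A_\infty$. There is an $x\in M_\infty$ with $jx=0$ and
$\hat\gota(x,y)=(f,jy)$ for all $y\in M_\infty$. Taking $y=x$ gives $x=0$. Hence $f$ is orthogonal to
$j(M_\infty)\supset D(\gota_\infty)$, and $f=0$. So $A_\infty$ is an operator.

Finally, suppose that all $\gota_n$ are closed. Then $V_n=\iota_n(D(\gota_n))$, so every $x\in M_\infty$ satisfies
$\Pi_nx=\iota_n(jx)$ for all $n$. Hence $M_\infty=\iota(D(\gota_\infty))$. Together with (\ref{ecap}) this shows that
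$\gota_\infty$ is closed and that $A_\infty$ is associated with it.
\end{pf}

\begin{remarkn}
Estimate (\ref{evarK}) also controls the form norms. If the $\gota_n$ are closed, $u_n=(I+A_n)^{-1}f$
and $m<n$, then $\Pi_m(x_m-x_n)=\iota_m(u_m-u_n)$. So in the first estimate of Theorem~\ref{t102}(a)
one may replace each increment $\|u_m-u_n\|$ by $(\|u_m-u_n\|^2+\RRe\gota_m(u_m-u_n))^{1/2}$.
\end{remarkn}

We end this section with two examples on the hypothesis. The first shows that it
cannot be reduced to that of Theorem~\ref{t101} by grouping terms.

\begin{exam}
Let $\Omega_1,\Omega_2,\ldots$ be disjoint non-empty open subsets of $\Ri^d$ and let $H=L_2(\Ri^d)$.
On $W^{1,2}(\Ri^d)$ define $\goth_0=0$ and $\goth_n(u,v)=\int_{\Omega_n}\nabla u\cdot\overline{\nabla v}$.
Put $\gotb_n=\goth_n-\frac12\goth_{n-1}$ and $\gotc_n=\goth_n+\frac12\goth_{n-1}$.
Then $\sum_{k\le n}\gotc_k\le3\gota_n$, so the series is $\theta$-dominated with $\cos\theta=\frac13$.
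But for all $m<n$ the form $\gota_n-\gota_m$ is unbounded both above and below on the unit sphere of $H$.
\end{exam}

The second shows that the forms $\gotc_k$ cannot be replaced by the functions $u\mapsto|\gotb_k(u)|$.

\begin{exam}\label{x304}
Let $H=\ell_2(\Ni_0)$. Define $\gotb_1(u,v)=(u,v)$ and, for $k\in\Ni$,
\[
\gotb_{2k}(u,v)=i\,(u_0\overline{v_k}+u_k\overline{v_0}),\qquad
\gotb_{2k+1}(u,v)=2^ku_k\overline{v_k}.
\]
These forms are bounded and accretive, and $D(\gota_\infty)=\{u:\sum2^k|u_k|^2<\infty\}$ is dense.
Use $|\gotb_{2k}(u)|\le2^{-k}|u_0|^2+2^k|u_k|^2$ if $2k<n$, and $|\gotb_{2k}(u)|\le\|u\|^2$ if $2k=n$. This gives
\[
\sum_{l=1}^n|\gotb_l(u)|\le3\RRe\gota_n(u)\qquad(u\in H,\ n\in\Ni).
\]
Let $e_0=(1,0,0,\ldots)$. Solving $(I+A_n)u=e_0$ one finds
\[
\frac1{((I+A_n)^{-1}e_0,e_0)}=2+\sum_{1\le k<n/2}\frac1{2+2^k}+\frac{1+(-1)^n}4 .
\]
So the resolvents do not converge, not even weakly.
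\end{exam}

\section{Semigroups}\label{S4}

Let $A$ be the graph associated with a $\theta$-sectorial form and put
$\delta=\frac12(\frac\pi2-\theta)\in(0,\frac\pi4]$. The operators $e^{-tA}$ are contractions and
\begin{equation}\label{econt}
e^{-A}=\frac1{2\pi i}\int_\gamma e^{\lambda}(\lambda I+A)^{-1}\,d\lambda,
\end{equation}
where $\gamma$ is any path in $\Ci\setminus(-\Sigma_\theta)$ which comes from infinity along the ray
$\arg\lambda=-\frac\pi2-\delta$ and leaves along the ray $\arg\lambda=\frac\pi2+\delta$; see \cite{VV} Section~1.
A fixed path would give Theorem~\ref{t102}(c) only for exponents larger than $2p$.
To reach $2p$ we let the path depend on the number of jumps.

\medskip
\begin{pf}[Proof of Theorem~\ref{t102}(c)]
Multiplying the forms by $t$, we may assume that $t=1$. Let $\|f\|=1$ and $n_0<\ldots<n_N$.
Let $d_1\ge\ldots\ge d_N$ be the numbers $\|e^{-A_{n_k}}f-e^{-A_{n_{k-1}}}f\|$ in decreasing order.
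Fix $m\in\{2,\ldots,N\}$ and let $\Lambda$ be a set of $m$ indices $k$ which correspond to $d_1,\ldots,d_m$. Define
\[
\Phi(\lambda)=\frac1m\sum_{k\in\Lambda}\|(\lambda I+A_{n_k})^{-1}f-(\lambda I+A_{n_{k-1}})^{-1}f\|.
\]
Then $d_m\le\frac1{2\pi}\int_\gamma e^{\RRe\lambda}\Phi(\lambda)\,|d\lambda|$ by (\ref{econt}).
Below $C$ denotes constants which depend only on $\theta$. Put $r=\frac1{2\pi}\log m$.

Let $|\varepsilon|\le\delta$ and $|\arg\lambda|\le\frac\pi2+\varepsilon$. Then
$\theta_\lambda\le\frac12(\theta+\frac\pi2+\varepsilon)\le\frac\pi2-\frac\delta2$ and
$\frac1{p(\theta_\lambda)}\ge\frac1{2p}-\frac\varepsilon{2\pi}$. So Statement (a) and H\"older's inequality give
\begin{equation}\label{ePhi}
\Phi(\lambda)\le C\,m^{-1/(2p)}\,\frac{e^{r\varepsilon}}{|\lambda|}.
\end{equation}
Define
\[
\lambda(\varepsilon)=r\,(1+\varepsilon)\,\frac{\varepsilon}{\sin\varepsilon}\,e^{i(\pi/2+\varepsilon)}
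\qquad(|\varepsilon|\le\delta).
\]
Then $\RRe\lambda(\varepsilon)+r\varepsilon=-r\varepsilon^2$ and $|\lambda'(\varepsilon)|\le C|\lambda(\varepsilon)|$.
Take $\gamma$ symmetric about the real axis. Its upper half consists of the vertical segment from the real axis
to $\lambda(-\delta)$, the curve $\varepsilon\mapsto\lambda(\varepsilon)$, and the ray $\{\rho\,\lambda(\delta):\rho\ge1\}$.
On these three parts we use (\ref{ePhi}) with $-\delta$, $\varepsilon$ and $\delta$, respectively.
Since $|\lambda(\delta)|\ge r$, we obtain
\[
d_m\le C\,m^{-1/(2p)}\Big(e^{-r\delta^2}\cot\delta+\int_{-\delta}^\delta e^{-r\varepsilon^2}\,d\varepsilon
+\frac{e^{-r\delta^2}}{r\sin\delta}\Big)\le C\,m^{-1/(2p)}(\log m)^{-1/2}.
\]
As $d_1\le2$ and $p\ge2$, it follows that
$\sum_md_m^{2p}\le C+C\sum_{m\ge2}m^{-1}(\log m)^{-p}\le C$.
\end{pf}

\section{Optimality}\label{S5}

Give $H=L_2(-\pi,\pi)$ the normalized measure. Let $e_n(s)=e^{ins}$ and let $H_n$ be the closed span of
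$\{e_k:k\ge n\}$. For $N\ge4$ put
\[
E_+=(\tfrac2N,1),\quad E_-=(-1,-\tfrac2N),\quad J=[-\tfrac1N,\tfrac1N],\quad J'=[2,3],\quad r=\frac{\log N}{2\pi}.
\]
Let $a_\pm\in\Sigma_\theta$ and $a=a_+\one_{E_+}+a_-\one_{E_-}$.
Let $B_n$ be the graph associated with the closed $\theta$-sectorial form $(u,v)\mapsto(au,v)$ with domain $H_n$.

Denote by $w\mapsto\tilde w$ the conjugation operator, given by $\tilde e_k=-i(\operatorname{sgn}k)\,e_k$.
The conjugate of $\one_{(\alpha,\beta)}$ is $\frac1\pi\log|\sin\frac{s-\alpha}2/\sin\frac{s-\beta}2|$.
Let $\xi_\pm$ be the conjugate of $\frac12\one_{E_\pm}$. Then, with bounds independent of $N$,
\begin{equation}\label{exi}
\xi_\pm=\mp r+O(1)\ \text{ on }J,\qquad\xi_\pm=O(1)\ \text{ on }J'.
\end{equation}
For $\lambda\notin-\Sigma_\theta$ put $\ell_\pm=\log(\lambda+a_\pm)-\log\lambda$, with principal logarithms.
The argument on $\lambda+\Sigma_\theta$ has infimum $\min(-\theta,\arg\lambda)$ and supremum $\max(\theta,\arg\lambda)$.
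These differ by $2\theta_\lambda$, so $|\IIm\ell_\pm|<\pi$.

\begin{lemma}\label{l501}
Let $f\in H$ vanish outside $J$. Then for almost all $s'\in J'$
\[
\big((\lambda I+B_n)^{-1}f-(\lambda I+B_{n+1})^{-1}f\big)(s')
=\frac1{2\pi}\int_Jk_\lambda(s,s')\,e^{in(s'-s)}f(s)\,ds,
\]
where
$k_\lambda(s,s')=\lambda^{-1}\exp\big(i\ell_+(\xi_+(s)-\xi_+(s'))+i\ell_-(\xi_-(s)-\xi_-(s'))\big)$.
\end{lemma}
\begin{pf}
Let $\varphi=\lambda+a$ and $w=\log\varphi=\log\lambda+\ell_+\one_{E_+}+\ell_-\one_{E_-}$.
Put $\varphi_\pm=\exp(\frac12(w\pm i\tilde w))$, so that $\varphi=\varphi_+\varphi_-$.
The functions $\varphi_+$, $\overline{\varphi_-}$ and their reciprocals are outer functions.
They are bounded away from the four endpoints of $E_\pm$. Near an endpoint $s_0$ of $E_\pm$ they are
$O(|s-s_0|^{-|\IIm\ell_\pm|/(2\pi)})$. Hence they are square integrable, and so they belong to the Hardy space $H_0$.

Let $v=\varphi_+^{-1}e_n$ and $v'=\overline{\varphi_-}^{\,-1}e_n$. Then $v,v'\in H_n$.
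The functions $\varphi v=\varphi_-e_n$ and $\overline\varphi v'=\overline{\varphi_+}e_n$ are orthogonal to $H_{n+1}$,
and $(\varphi v,v')=1$. In particular $H_n=H_{n+1}+\Ci v'$.
Now $u_n=(\lambda I+B_n)^{-1}f$ is the unique element of $H_n$ with $(\varphi u_n,y)=(f,y)$ for all $y\in H_n$.
Testing with $y\in H_{n+1}$ and with $y=v'$ shows that $u_n=u_{n+1}+(f,v')\,v$.
Finally, $w=\log\lambda$ on $J\cup J'$, so $\varphi_-(s)^{-1}\varphi_+(s')^{-1}=k_\lambda(s,s')$
for $s\in J$ and $s'\in J'$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t103}]
We first prove the estimates with $B_n$ in place of $A_n$, using the following observation.
Suppose that a kernel on $J\times J'$ has the form
\begin{equation}\label{eker}
k(s,s')=k_1(s)\,k_2(s')\,(1+\varepsilon(s,s')),\qquad
|\varepsilon(s,s')|\le\tfrac14,\qquad|k_1(s)\,k_2(s')|\ge\mu>0.
\end{equation}
Let $f=\sqrt{\pi N}\,\one_J\,\overline{k_1}/|k_1|$, which is a unit vector. If $1\le n\le N$ and $s\in J$, then
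$\RRe(e^{-ins}(1+\varepsilon(s,s')))\ge\cos1-\frac14\ge\frac14$. Therefore
\begin{equation}\label{elow}
\Big|\frac1{2\pi}\int_Jk(s,s')\,e^{in(s'-s)}f(s)\,ds\Big|\ge\frac\mu{4\sqrt{\pi N}}\qquad(s'\in J',\ 1\le n\le N).
\end{equation}
In the rest of the proof $c$ denotes positive constants independent of $N$.

(a) Choose $a_\pm\in\Sigma_\theta$ such that
$\IIm(\ell_+-\ell_-)=\arg(\lambda+a_+)-\arg(\lambda+a_-)\ge2\theta_\lambda-\frac1r$.
The kernel $k_\lambda$ is a product of a function of $s$ and a function of $s'$.
By (\ref{exi}) and $|\IIm\ell_\pm|<\pi$,
\[
|k_\lambda|\ge c\,e^{r\IIm(\ell_+-\ell_-)}\ge c\,N^{\theta_\lambda/\pi}.
\]
So Lemma~\ref{l501} and (\ref{elow}) give the lower bound $c\,N^{\theta_\lambda/\pi-1/2}=c\,N^{-1/p(\theta_\lambda)}$.

(b) Choose $a_+=0$ and $a_-=Le^{-i\theta}$, where $L>0$. Write $\xi=\xi_-(s)-\xi_-(s')$ and fix a path $\gamma$ as in
(\ref{econt}). By Lemma~\ref{l501} and Fubini's theorem, $e^{-B_n}f-e^{-B_{n+1}}f$ is given on $J'$ by the formula
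of that lemma with the kernel
\[
k(s,s')=\frac{L^{i\xi}}{2\pi i}\int_\gamma e^\lambda\,\lambda^{-1}
\exp\Big(i\xi\big(\log(e^{-i\theta}+\tfrac\lambda L)-\log\lambda\big)\Big)\,d\lambda.
\]
The last factor in the integrand is bounded by $e^{\pi|\xi|}$ and tends to $e^{\theta\xi}\lambda^{-i\xi}$ as $L\to\infty$.
By dominated convergence and Hankel's formula for $1/\Gamma$,
\[
\lim_{L\to\infty}L^{-i\xi}\,k(s,s')=\frac{e^{\theta\xi}}{\Gamma(1+i\xi)},
\]
uniformly on $J\times J'$ for each fixed $N$. By (\ref{exi}) the function $\xi-r$ is bounded independently of $N$.
Hence Stirling's formula gives
\[
\Gamma(1+i\xi)=\Gamma(1+ir)\,(ir)^{i(\xi-r)}\,(1+o(1))
\]
as $N\to\infty$, uniformly on $J\times J'$.
So if first $N$ and then $L$ is chosen large, then $k$ has the form (\ref{eker}) with
\[
k_1(s)\,k_2(s')=\frac{L^{i\xi}\,e^{\theta\xi}\,(ir)^{-i(\xi-r)}}{\Gamma(1+ir)}.
\]
The right hand side is indeed a product, because $\xi=\xi_-(s)-\xi_-(s')$.
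Since $|\Gamma(1+ir)|^2=\pi r/\sinh(\pi r)$, we may take
\[
\mu=c\,e^{(\theta+\pi/2)r}\,r^{-1/2}=c\,N^{1/2-1/(2p)}\,r^{-1/2}.
\]
Now (\ref{elow}) gives the lower bound $c\,N^{-1/(2p)}(\log N)^{-1/2}$.

It remains to pass to bounded forms on $H$. Let $R_n$ be the orthogonal projection onto $H_n^\perp$.
For $\nu\in\Ni$ define
\[
\gotb_1(u,v)=(au,v)+\nu\,(R_1u,v),\qquad\gotb_n(u,v)=\nu\,((R_n-R_{n-1})u,v)\quad(2\le n\le N+1).
\]
These forms are bounded and $\theta$-sectorial, and $\gota_n(u,v)=(au,v)+\nu(R_nu,v)$.
For fixed $n$, Theorem~\ref{t102}(b) shows that $A_n\to B_n$ in the strong resolvent sense as $\nu\to\infty$.
By (\ref{econt}) also $e^{-A_n}\to e^{-B_n}$ strongly.
So for large $\nu$ the lower bounds hold for the $A_n$, with $c$ replaced by $c/2$.
\end{pf}

\begin{remarkn}\label{r502}
Apply the construction of Section~\ref{S3} to the forms in Theorem~\ref{t103}(a), with $\lambda=1$.
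It gives a chain of projections of norm at most $1/\cos\theta$ and a unit vector $x$ with
$\|Q_nx-Q_{n+1}x\|\ge c\,N^{-1/p}$ for $1\le n\le N$. Hence neither the exponent $p$ in Theorem~\ref{t104}
nor the exponent $\sigma=2\theta/\pi$ in Section~\ref{S1} can be decreased.
The constant in Theorem~\ref{t104} is at least $1/\cos\theta$, as one sees by taking $N=1$,
$\|Q_0\|=1/\cos\theta$ and $Q_1=0$.
\end{remarkn}

\begin{exam}
A single series shows that no smaller exponent is possible.
For each large $l$ take the forms and the vector $f_l$ of Theorem~\ref{t103}(a), with $\lambda=1$ and $N=2^l$,
on a separate copy of $H$. Extend the forms by zero to the direct sum of these copies, and list them
one block after the other. This is a series of bounded $\theta$-sectorial forms, and $D(\gota_\infty)$ is dense
since it contains every copy. For $f=\bigoplus_ll^{-1}f_l$ and all $q\in(0,p)$ one has
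\[
\sum_n\|(I+A_n)^{-1}f-(I+A_{n+1})^{-1}f\|^q\ge c^q\sum_ll^{-q}\,2^{l(1-q/p)}=\infty.
\]
In the same way Theorem~\ref{t103}(b) gives a series and a vector with
$\sum_n\|e^{-A_n}f-e^{-A_{n+1}}f\|^q=\infty$ for all $q\in(0,2p)$.
\end{exam}

\end{document}
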